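\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{The structure of smooth differential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A differential algebra is smooth in the sense of Beilinson and Drinfeld if it
is differentially finitely generated and has the infinitesimal lifting
property. We prove that over a Noetherian differential ring every such algebra
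is differentially finitely presented, and that as an algebra it is the product
of an \'etale algebra and a polynomial ring in countably many variables over a
smooth algebra of finite type. In particular smooth $\D_X$-algebras are flat
and reduced, and their cotangent complex is concentrated in degree zero. For
finitely presented algebras over an arbitrary differential ring the structure
theorem holds after adding free variables, and it implies an inverse function
theorem. Finally, in characteristic zero and when the module of differentials
is free, we put the equations in involutive form without removing any singular
locus.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{s-1}
Beilinson and Drinfeld \cite[\S2.3]{BD}, in their study of the classical
counterparts of chiral algebras, developed the geometry of $\D_X$-schemes over
a nonsingular variety $X$. An affine $\D_X$-scheme is the spectrum of a
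commutative $\mathcal O_X$-algebra $R$ with a flat connection. The main example
is the scheme of formal solutions of a system of polynomial differential
equations on $X$. They call $R$ smooth if it is finitely generated as a
$\D_X$-algebra and has the infinitesimal lifting property among
$\D_X$-algebras. Jet schemes of smooth varieties are smooth in this sense. So
are the systems whose linearization has a right inverse which is a differential
operator, the algebraic version of the infinitesimally invertible systems of
Nash and Gromov \cite{Nash}, \cite[\S2.3]{Gromov}. See \cite{KP,KSY} for later
uses of the notion.

The definition says little about the ring $R$. This ring is usually not
Noetherian, differential ideals need not be finitely generated, and without
finiteness conditions formal smoothness implies neither flatness (Example
\ref{exa-5}) nor reducedness (an example of Gabber in positive characteristic,
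see \cite{Bhatt}). One is thus led to the following questions on a smooth
$\D_X$-algebra $R$.
\begin{enumerate}
\item[(a)] Is $R$ defined by finitely many differential equations?
\item[(b)] Is $R$ flat over $\mathcal O_X$? Is it reduced?
\item[(c)] Is the cotangent complex of $R$ concentrated in degree zero?
\item[(d)] Is $\Spec R$, locally on $X$, the limit of a tower of smooth
  varieties with smooth transition maps?
\end{enumerate}
We recall questions of this kind as being left open in \cite{BD}, where a
stronger condition, very smoothness, is also introduced. We have not been able
to check the wording there, so (a)--(d) should be taken as our formulation. We
know of no answer in the literature, even when $X$ is a curve. In this paper we
show that the answer to all four questions is yes.

We work with differential rings, namely commutative rings with $n\geq1$
commuting derivations $\partial_1,\dots,\partial_n$. If $X=\Spec A$ is a
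nonsingular affine variety in characteristic zero with \'etale coordinates,
then $\D_X$-algebras are the same as differential $A$-algebras. We write
$A\{y\}=A\{y_1,\dots,y_m\}$ for the ring of differential polynomials and
$[g_1,\dots,g_s]$ for the differential ideal generated by $g_1,\dots,g_s$. A
differential $A$-algebra is \emph{differentially finitely generated} if it has
the form $A\{y\}/I$, and \emph{differentially finitely presented} if moreover
we can take $I=[g_1,\dots,g_s]$.

\begin{definition}
A differential $A$-algebra $R$ is \emph{formally $\D$-smooth} if, for every
differential $A$-algebra $C$ and every differential ideal
$\mathfrak n\subset C$ with $\mathfrak n^2=0$, every morphism
$R\to C/\mathfrak n$ of differential $A$-algebras lifts to $C$. It is
\emph{$\D$-smooth} if it is formally $\D$-smooth and differentially finitely
generated.
\end{definition}

The words smooth and \'etale without prefix have their usual meaning, which
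includes finite presentation as an algebra. Our main result holds in any
characteristic.

\begin{theorem}\label{t-1}
Let $A$ be a differential ring which is Noetherian as a ring and let $R$ be a
$\D$-smooth $A$-algebra.
\begin{enumerate}
\item[(i)] $R$ is differentially finitely presented.
\item[(ii)] There is an isomorphism of $A$-algebras
\[
R\cong B_0\times B_1[x_1,x_2,\dots],
\]
where $B_0$ is \'etale and $B_1$ is smooth over $A$. Either factor may be zero.
\end{enumerate}
\end{theorem}

The isomorphism is global on $\Spec R$. It is an isomorphism of the underlying
algebras, with no condition on the derivations. Part (i) answers (a) and part
(ii) answers (b)--(d), see Corollary \ref{c-DX}.

To treat morphisms of $\D_X$-schemes one needs bases that are not Noetherian.
Part (i) is then false and has to be assumed. We obtain (ii) in a stable form.

\begin{theorem}\label{t-2}
Let $A$ be any differential ring and let $R$ be a differentially finitely
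presented, formally $\D$-smooth $A$-algebra.
\begin{enumerate}
\item[(i)] There are a smooth $A$-algebra $B$ and an isomorphism of
$A$-algebras
\[
R[z_1,z_2,\dots]\cong B[x_1,x_2,\dots].
\]
\item[(ii)] If $\Omega_{R/A}=0$ then $R$ is \'etale over $A$.
\end{enumerate}
\end{theorem}

Part (ii) is an inverse function theorem: a polynomial differential operator
whose linearization is invertible defines an \'etale map of jet schemes, see
Example \ref{exa-2}. We do not know whether the variables $z_i$ can be
dispensed with, as in Theorem \ref{t-1}, over every base. Another consequence
of Theorem \ref{t-2} is that in characteristic zero $R$ has a Koszul--Tate
resolution with finitely many differential generators in each degree, see
Proposition \ref{p-Tate}.

The last result takes the derivations into account. Let $R[\partial]$ be the
ring of linear differential operators with coefficients in $R$. If $R$ is
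$\D$-smooth then $\Omega_{R/A}$ is a finitely generated projective
$R[\partial]$-module. It can be made free by passing to a symmetric algebra
over $R$, see Remark \ref{r-free}.

\begin{theorem}\label{t-3}
In the setting of Theorem \ref{t-1} assume that $A$ contains $\mathbb Q$ and
that $\Omega_{R/A}$ is a free $R[\partial]$-module of rank $r$. Then there are
an integer $k_0$, smooth $A$-subalgebras $R_k\subset R$, $k\geq k_0$, with
union $R$, and elements $x_{j,\alpha}\in R$, $1\leq j\leq r$,
$\alpha\in\mathbb N^n$, $|\alpha|\geq k_0$, such that for all $k\geq k_0$
\begin{enumerate}
\item[(i)] $R_{k+1}$ is the polynomial ring over $R_k$ in the $x_{j,\alpha}$
with $|\alpha|=k$;
\item[(ii)] $\partial_iR_k\subset R_{k+1}$, and
$\partial_ix_{j,\alpha}-x_{j,\alpha+e_i}\in R_{k+1}$ if $|\alpha|=k$.
\end{enumerate}
\end{theorem}

Thus $\Spec R$ is the infinite prolongation of a system on a smooth
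$A$-scheme, with the same symbol at every point as the jets of $r$ free
functions. For $n=1$ we get $R=R_k[u,u',u'',\dots]$ with
$u=(x_{1,k},\dots,x_{r,k})$, so that the equations take the form of a control
system $\dot q=V(q,u)$ with smooth state space $\Spec R_k$.

Let us compare these statements with earlier work. Descriptions of this type
are known \emph{generically}. By a theorem of Tressl \cite{Tressl}, based on
the Ritt--Kolchin theory \cite{Kolchin}, a differentially finitely generated
domain of characteristic zero becomes the tensor product of a finitely
generated algebra and a polynomial ring after inverting a suitable element.
Malgrange \cite{Malgrange} proved that a reduced system is involutive on a
dense open set. These results need no smoothness, but they give no information
on nilpotents or on the locus that is removed. The formal theory of Goldschmidt
\cite{Goldschmidt} applies at every point, but under constant rank assumptions
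on the prolongations of the given equations. For a $\D$-smooth algebra these
assumptions can fail at every order, see Example \ref{exa-3}. For arc spaces,
where the equations contain no derivatives, a decomposition into a finite
dimensional factor and an infinite dimensional free factor is the content of
the formal arc theorem of Grinberg, Kazhdan and Drinfeld \cite{GK,Drinfeld}.

We take from \cite{Drinfeld} the idea of solving the equations by Newton's
method in power series over an arbitrary test ring, regarding a finite jet as a
parameter. For differential equations there is no Jacobian minor with which to
divide the unknowns into free and dependent ones. We use instead a differential
operator which is a projector along exact solutions, and correct it to a true
projector along approximate solutions. A Lyapunov--Schmidt reduction with
respect to this projector presents $R$, up to an idempotent ideal, by finitely
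many equations in the symmetric algebra of a countably generated projective
module over a finitely presented $A$-algebra. This module is then made free,
either by a theorem of Bass \cite{Bass} or by adding free variables.

Section \ref{s-2} collects the facts on differential algebras that we need. The
reduction to finitely many equations is carried out in Section \ref{s-3}. In
Section \ref{s-4} we deduce Theorems \ref{t-1} and \ref{t-2} and their
corollaries. Theorem \ref{t-3} is proved in Section \ref{s-5}, and Section
\ref{s-6} contains examples.

\medskip\noindent{\bf Conventions.} Rings other than rings of operators are
commutative and unital. Greek letters $\alpha,\beta,\gamma,\mu$ denote
multi-indices in $\mathbb N^n$, $e_1,\dots,e_n$ is the standard basis, and
$y_i^{(\alpha)}=\partial^\alpha y_i$. An $A$-algebra $R$ is a \emph{retract} of
$P$ if there are $A$-algebra maps $R\to P\to R$ with composition the identity.
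Formal smoothness and finite presentation, and hence smoothness, pass to
retracts.

\section{Differential algebras}\label{s-2}
We fix a differential ring $A$ and set $S=A\{y_1,\dots,y_m\}$, $m\geq1$. The
material of this section is standard.

\subsection{Linearization}
An element $g\in S$ has \emph{order} $\leq c$ if it involves only the
$y_i^{(\gamma)}$ with $|\gamma|\leq c$. Its \emph{linearization} $\ell_g$ is the
row vector with entries
\[
\sum_\gamma\frac{\partial g}{\partial y_i^{(\gamma)}}\,\partial^\gamma
\in S[\partial],\qquad i=1,\dots,m.
\]
For a column vector $g\in S^s$ we get an $s\times m$ matrix $\ell_g$. We have
\begin{equation}\label{e-lin}
\ell_{gg'}=g\ell_{g'}+g'\ell_g,\qquad
\ell_{\partial_ig}=\partial_i\circ\ell_g.
\end{equation}
By Taylor's formula $g(y+h)=g(y)+\ell_gh$ plus terms of degree at least two in
the $\partial^\gamma h_i$. The module $\Omega_{S/A}$ is the free left
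$S[\partial]$-module with basis $dy_1,\dots,dy_m$, and $dg=\ell_g\,dy$.

\subsection{Points and formal solutions}\label{ss-Hurwitz}
Let $C$ be an $A$-algebra, with no derivations. The ring of \emph{Hurwitz
series} $H(C)$ consists of the formal sums $\sum_\alpha c_\alpha t^{[\alpha]}$,
$c_\alpha\in C$, with product
$t^{[\alpha]}t^{[\beta]}=\binom{\alpha+\beta}{\alpha}t^{[\alpha+\beta]}$. It has
$C$-linear derivations given by $\partial_it^{[\alpha]}=t^{[\alpha-e_i]}$, which
is zero if $\alpha_i=0$. The map $a\mapsto\sum\partial^\alpha(a)t^{[\alpha]}$
makes it a differential $A$-algebra. For every differential $A$-algebra $R$ we
have a bijection \cite{Keigher}
\begin{equation}\label{e-adj}
\Hom_{A\text{-alg}}(R,C)\cong\Hom_{\text{diff.\ }A\text{-alg}}(R,H(C)).
\end{equation}
It sends $\varphi$ to $g\mapsto\sum\varphi(\partial^\alpha g)t^{[\alpha]}$, and
its inverse is composition with the constant term. In particular an $A$-algebra
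map $\varphi\colon S\to C$ is the same as a vector $y\in H(C)^m$, and the
coefficient of $t^{[\alpha]}$ in $g(y)$ is $\varphi(\partial^\alpha g)$.

Let $F^p\subset H(C)$ consist of the series with $c_\alpha=0$ for $|\alpha|<p$.
This filtration is complete and separated, and
\[
F^pF^q\subset F^{p+q},\qquad \partial_iF^p\subset F^{p-1}.
\]
We use the same notation for the filtration of $H(C)^m$. A $C$-linear
endomorphism of $H(C)^m$ has \emph{level} $\geq d$ if it maps $F^p$ to
$F^{p+d}$ for all $p$. Levels add under composition. A matrix of differential
operators of order $\leq c$ with coefficients in $F^q$ has level $\geq q-c$.

\subsection{Formal smoothness}
\begin{lemma}\label{l-smooth}
Let $R=S/I$ be formally $\D$-smooth over $A$.
\begin{enumerate}
\item[(i)] $R$ is formally smooth over $A$.
\item[(ii)] $\Omega_{R/A}$ is a direct summand of the $R[\partial]$-module
$R[\partial]^m$.
\item[(iii)] There is a vector $f=(f_1,\dots,f_m)$ with entries in $I$ such
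that $I=[f]+I^2$ and such that the operator $E=1-\ell_f$ has the following
properties: the entries of $Ef$ lie in $I^2$, and the coefficients of $E-E^2$
lie in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\mathfrak n\subset C$ is an ideal of square zero, then
$H(C)\to H(C/\mathfrak n)$ is surjective and its kernel has square zero. Now
apply \eqref{e-adj}.

(ii) The identity of $R$ lifts to a differential homomorphism
$\sigma\colon R\to S/I^2$. It induces an $R[\partial]$-linear map
$\Omega_{R/A}\to R\otimes\Omega_{(S/I^2)/A}=R\otimes_S\Omega_{S/A}$ which is
right inverse to the projection.

(iii) Choose $f_i\in I$ so that $y_i-f_i$ represents $\sigma(y_i)$. For
$g\in I$ we then have $g(y-f)\in I^2$. By Taylor's formula
\[
g\equiv\ell_gf\mod I^2,\qquad g\in I.
\]
This shows that $I=[f]+I^2$. For $g=f_i$ it shows that $Ef$ has entries in
$I^2$. By \eqref{e-lin} the linearization of an element of $I^2$ has
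coefficients in $I$. Again by \eqref{e-lin}, the linearization of $Ef$ is
$E\ell_f=E-E^2$ up to an operator with coefficients in $[f]$. The last claim
follows.
\end{proof}

\section{Reduction to finitely many equations}\label{s-3}
In this section $A$ is arbitrary and $R=S/I$ is $\D$-smooth. We prove the
following statement.

\begin{prop}\label{p-model}
There are a finitely presented $A$-algebra $\Lambda$, a countably generated
projective $\Lambda$-module $M$ and a surjection of $A$-algebras
\[
R^+=\Sym_\Lambda(M)/(q_1,\dots,q_s)\longrightarrow R
\]
whose kernel $\mathfrak a$ has the following properties.
\begin{enumerate}
\item[(i)] $\mathfrak a=\mathfrak a^2$.
\item[(ii)] If $\mathfrak a$ is a finitely generated ideal, then $I$ is a
finitely generated differential ideal.
\item[(iii)] If $I$ is a finitely generated differential ideal, then the data
can be chosen so that $\mathfrak a=0$.
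\end{enumerate}
\end{prop}

\subsection{Approximate solutions}\label{ss-approx}
Let $f$ and $E$ be as in Lemma \ref{l-smooth}. Choose a finite set
$\mathcal G\subset I$ which contains the $f_i$ and the coefficients of $E-E^2$,
and such that
\begin{equation}\label{e-G1}
\text{each entry of $Ef$ is a sum of products $gg'$ with
$g,g'\in\mathcal G$.}
\end{equation}
Choose $c\geq1$ so that all elements of $\mathcal G$ have order $\leq c$. Then
$E$ is an operator of order $\leq c$ whose coefficients have order $\leq c$.

In the situation of (iii) we also require that $I=[\mathcal G]$. Since
$I=[f]+I^2$, we may then take $c$ so large that
\begin{equation}\label{e-G2}
\mathcal G\subset\bigl(\partial^\gamma f_i,\
\partial^\gamma g\cdot\partial^{\gamma'}g'\ :\ 1\leq i\leq m,\
g,g'\in\mathcal G,\ |\gamma|,|\gamma'|\leq c\bigr),
\end{equation}
where the parentheses denote an ordinary ideal of $S$.

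Set $N=4c+1$ and
\begin{align*}
\Lambda&=A[y_i^{(\alpha)}:|\alpha|<N]\big/
\bigl(\partial^\alpha g:g\in\mathcal G,\ |\alpha|<N-c\bigr),\\
T&=\Lambda[y_i^{(\alpha)}:|\alpha|\geq N].
\end{align*}
The algebra $\Lambda$ is finitely presented over $A$ and we have surjections
$S\to T\to R$. For a $\Lambda$-algebra $C$ let
\[
b=\sum_{|\alpha|<N}y^{(\alpha)}t^{[\alpha]}\in H(C)^m
\]
be the polynomial whose coefficients are the images of the generators of
$\Lambda$. By \ref{ss-Hurwitz}, the $\Lambda$-algebra maps $T\to C$ correspond
to the vectors $y\in b+F^N$, and
\begin{equation}\label{e-approx}
g(y)\in F^{N-c}\qquad\text{for all $g\in\mathcal G$, $y\in b+F^N$.}
\end{equation}
All constructions below are natural in the $\Lambda$-algebra $C$.

\subsection{The projector}
For $y\in H(C)^m$ let $E(y)$ be the operator on $H(C)^m$ obtained by evaluating
the coefficients of $E$ at $y$.

\begin{lemma}\label{l-proj}
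There is a $C$-linear operator $\pi$ on $H(C)^m$ of level $\geq-c$, natural in
$C$, such that
\begin{enumerate}
\item[(i)] $\pi^2=\pi$;
\item[(ii)] $\pi-E(y)$ has level $\geq1$ for all $y\in b+F^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=E(b)$ and $\nu=e-e^2$. The operator $e$ has level $\geq-c$. The operator
$\nu$ has order $\leq2c$ and, by \eqref{e-approx}, coefficients in $F^{N-c}$.
So it has level $\geq N-3c=c+1$. We use the classical formula for lifting
idempotents. Let $\psi\in X\mathbb Z[[X]]$ be the solution of
\[
\psi+\psi^2=X/(1-4X).
\]
The series $\psi(\nu)$ converges to an operator of level $\geq c+1$ commuting
with $e$. Set
\[
\pi=e+(2e-1)\psi(\nu).
\]
Since $(2e-1)^2=1-4\nu$, we get
\[
\pi^2-\pi=-\nu+(1-4\nu)\bigl(\psi(\nu)+\psi(\nu)^2\bigr)=0.
\]
Moreover $\pi-e$ has level $\geq1$, so $\pi$ has level $\geq-c$. If
$y\in b+F^N$ then $e-E(y)$ has order $\leq c$ and coefficients in $F^{N-c}$.
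Thus it has level $\geq N-2c\geq1$, and (ii) follows.
\end{proof}

Let $V$ be the free $\Lambda$-module with basis $v_{i,\alpha}$,
$1\leq i\leq m$, $\alpha\in\mathbb N^n$. Taking coefficients identifies
$H(C)^m$ with $\Hom_\Lambda(V,C)$. Since $\pi$ is $C$-linear, natural and of
level $\geq-c$, each coefficient of $\pi u$ is a fixed finite $\Lambda$-linear
combination of coefficients of $u$. In other words $\pi u=u\circ\pi^*$ for an
endomorphism $\pi^*$ of $V$, which is idempotent because $\pi$ is. The module
\[
M=V/(1-\pi^*)V
\]
is countably generated and projective, and
\begin{equation}\label{e-M}
\{u\in H(C)^m\,|\,\pi u=u\}=\Hom_\Lambda(M,C).
\end{equation}

\subsection{The transversal equations}\label{ss-trans}
We first impose only a part of the equations $f(y)=0$. Let
\[
Y^+(C)=\{y\in b+F^N\,|\,(1-\pi)f(y)=0\}.
\]
This functor is represented by the quotient $R^+$ of $T$ by the coefficients of
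$(1-\pi)f(y)$, where $y\in H(T)^m$ is the universal point. These coefficients
are $\Lambda$-linear combinations of the $\partial^\alpha f_i$. Therefore
\begin{equation}\label{e-ker}
\ker(S\to R^+)\subset[\mathcal G]\subset I.
\end{equation}
So $R=R^+/\mathfrak a$, where $\mathfrak a$ is the image of $I$.

\begin{lemma}\label{l-straight}
The $\Lambda$-algebra $R^+$ is isomorphic to the quotient of $\Sym_\Lambda(M)$
by a finitely generated ideal.
\end{lemma}
\begin{proof}
For $h\in F^N$ Taylor's formula gives
\[
f(b+h)=f(b)+(1-e)h+Q(h),\qquad e=E(b).
\]
The entries of $Q(h)$ are sums of monomials of degree $\geq2$ in the
$\partial^\gamma h_i$, $|\gamma|\leq c$, with coefficients in $H(C)$. Hence if
$h,h'\in F^N$ and $h-h'\in F^p$, then $Q(h)-Q(h')\in F^{p+N-2c}$. Set
\[
K(h)=(\pi-e)h+Q(h).
\]
We have $K(0)=0$ and, by Lemma \ref{l-proj} (ii),
\[
h,h'\in F^N,\quad h-h'\in F^p\quad\Longrightarrow\quad K(h)-K(h')\in F^{p+1}.
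\]
As the filtration is complete and separated, for every $w\in F^N$ the map
$h\mapsto w-K(h)$ has a unique fixed point in $F^N$. Thus
\[
b+h\longmapsto u=f(b)+h+K(h)
\]
is a bijection from $b+F^N$ to $f(b)+F^N$, natural in $C$. By construction
$u=f(b+h)+\pi h$, so that $(1-\pi)u=(1-\pi)f(b+h)$. We obtain a natural
bijection
\[
Y^+(C)\cong\{u\in H(C)^m\,|\,\pi u=u,\ u\equiv f(b)\bmod F^N\}.
\]
By \eqref{e-M} the condition $\pi u=u$ defines the functor represented by
$\Sym_\Lambda(M)$. The congruence amounts to finitely many equations, one for
each pair $(i,\alpha)$ with $|\alpha|<N$. The claim follows from the Yoneda
lemma.
\end{proof}

\subsection{The remaining equations}
\begin{lemma}\label{l-est}
Let $y\in Y^+(C)$. If $E(y)f(y)\in F^q$ then $f(y)\in F^q$.
\end{lemma}
\begin{proof}
We have
\[
f(y)=\pi f(y)=E(y)f(y)+(\pi-E(y))f(y).
\]
If $f(y)\in F^p$ with $p<q$, then the right-hand side lies in $F^{p+1}$ by
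Lemma \ref{l-proj} (ii). Now use induction, starting from $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-model}]
By Lemma \ref{l-straight} the algebra $R^+$ has the required form.

(i) Let $C=R^+/\mathfrak a^2$ and let $y\in Y^+(C)$ correspond to the
projection. The ideal $I^2$ is differential and maps to zero in $C$. So
$g(y)=0$ for all $g\in I^2$, and in particular $E(y)f(y)=0$. By Lemma
\ref{l-est} we get $f(y)=0$, which means that $[f]$ maps to zero in $C$. Then
so does $I=[f]+I^2$. Hence $\mathfrak a=\mathfrak a^2$.

(ii) By \eqref{e-ker}, $I$ is generated as a differential ideal by
$\mathcal G$ together with lifts of generators of $\mathfrak a$.

(iii) Let $C=R^+$ and let $y\in Y^+(C)$ be the universal point. Suppose that
$g(y)\in F^p$ for all $g\in\mathcal G$ and some $p\geq N-c$. By
\eqref{e-approx} this holds for $p=N-c$. Then $E(y)f(y)\in F^{2p}$ by
\eqref{e-G1}, and so $f(y)\in F^{2p}$ by Lemma \ref{l-est}. By \eqref{e-G2} it
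follows that
\[
g(y)\in F^{2p-2c}\subset F^{p+1},\qquad g\in\mathcal G,
\]
since $p>2c$. By induction $g(y)=0$ for all $g\in\mathcal G$. Thus
$I=[\mathcal G]$ maps to zero in $R^+$.
\end{proof}

\section{The structure theorems}\label{s-4}
\subsection{Proof of Theorem \ref{t-1}}
We use the following result of Bass \cite[Cor.~4.5]{Bass}: \emph{a projective
module over a Noetherian ring with connected spectrum is finitely generated or
free.} We also need a lemma on idempotent ideals.

\begin{lemma}\label{l-idem}
Let $B$ be a Noetherian ring and $P$ a polynomial ring over $B$ in any set of
variables. If $\mathfrak a\subset P$ is an ideal with
$\mathfrak a=\mathfrak a^2$, then $\mathfrak a=\varepsilon P$ for an idempotent
$\varepsilon\in B$.
\end{lemma}
\begin{proof}
Let $\mathfrak c\subset B$ be the ideal generated by the coefficients of the
elements of $\mathfrak a$. Then $\mathfrak c=\mathfrak c^2$. Since
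$\mathfrak c$ is finitely generated, it is generated by an idempotent
$\varepsilon$, and $\mathfrak a\subset\varepsilon P$. Replacing $B$ by
$\varepsilon B$ we may assume that $\mathfrak c=B$, and we must show that
$\mathfrak a=P$.

If not, there is a homomorphism $\varphi\colon P\to\kappa$ to a field which
kills $\mathfrak a$. Let $x_l$ be the variables and let $P\to\kappa[x_l]$ be the
map applying $\varphi$ to the coefficients. The image of $\mathfrak a$ lies in
the ideal generated by the $x_l-\varphi(x_l)$, and thus in all its powers. The
intersection of these powers is zero. So $\varphi(\mathfrak c)=0$, a
contradiction.
\end{proof}

Let $A$ be Noetherian and apply Proposition \ref{p-model}. The ring $\Lambda$
is Noetherian. By the theorem of Bass, applied to each connected component, we
have $\Lambda=\Lambda_0\times\Lambda_1$, where $M$ is finitely generated over
$\Lambda_0$ and free of countably infinite rank over $\Lambda_1$. The equations
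$q_1,\dots,q_s$ involve only finitely many of the basis vectors. Therefore
\[
R^+\cong B_0^+\times B_1^+[x_1,x_2,\dots]
\]
with $B_0^+$ and $B_1^+$ of finite type over $A$. By Lemma \ref{l-idem} the
ideal $\mathfrak a$ is generated by an idempotent of $B_0^+\times B_1^+$. With
Proposition \ref{p-model} (ii) this proves part (i) of the theorem. It also
shows that
\[
R\cong B_0\times B_1[x_1,x_2,\dots]
\]
with $B_0$ and $B_1$ of finite type over $A$. The algebra $B_0\times B_1$ is a
retract of $R$, so it is formally smooth by Lemma \ref{l-smooth} (i). Since $A$
is Noetherian, $B_0$ and $B_1$ are smooth.

It remains to show that $\Omega_{B_0/A}=0$. Derivations kill idempotents, so
$\Omega_{B_0/A}$ is an $R[\partial]$-submodule of $\Omega_{R/A}$. By Lemma
\ref{l-smooth} (ii) it embeds in $R[\partial]^m$. It is finitely generated over
$R$, so it consists of operators of bounded order. But if
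$v\in R[\partial]^m$ is nonzero of order $d$, then $\partial_1^kv$ has order
$d+k$. Hence $\Omega_{B_0/A}=0$ and $B_0$ is \'etale. \qed

\subsection{Proof of Theorem \ref{t-2}}
(i) By Proposition \ref{p-model} (iii) we have
$R\cong\Sym_\Lambda(M)/(q_1,\dots,q_s)$. Write $V\cong M\oplus M'$ and let $W$
be the direct sum of countably many copies of $V$. Then $W$ is free of
countably infinite rank, and $M\oplus W\cong W$ by rearranging the summands
(the Eilenberg swindle). Thus
\[
R[z_1,z_2,\dots]\cong\Sym_\Lambda(M\oplus W)/(q_1,\dots,q_s)
\cong B[x_1,x_2,\dots].
\]
Here $B$ is the quotient by $q_1,\dots,q_s$ of the polynomial ring over
$\Lambda$ in the finitely many basis vectors occurring in these equations. So
$B$ is finitely presented over $A$. It is a retract of the formally smooth
algebra $R[z_1,z_2,\dots]$ and is therefore smooth.

(ii) Let $\iota\colon R\to B[x_1,x_2,\dots]$ be the inclusion given by (i), and
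let $\iota_0$ be its composition with the endomorphism setting all $x_l$ to
zero. The maps $\iota$ and $\iota_0$ agree modulo the ideal
$(x_1,x_2,\dots)$. Since $R$ is formally unramified, they agree modulo all its
powers, and so they are equal. Thus $\iota(R)\subset B$. As $\iota$ has a left
inverse, $R$ is a retract of $B$. Hence $R$ is smooth with $\Omega_{R/A}=0$,
that is, \'etale. \qed

\subsection{Flatness and the cotangent complex}
\begin{cor}\label{c-flat}
Under the assumptions of Theorem \ref{t-1} or of Theorem \ref{t-2}, $R$ is a
filtered colimit of smooth $A$-algebras. In particular
\begin{enumerate}
\item[(i)] $R$ is flat over $A$, and it is reduced if $A$ is;
\item[(ii)] the cotangent complex $\mathbb L_{R/A}$ is quasi-isomorphic to
$\Omega_{R/A}$, and
$\mathrm{Tor}_i^{R\otimes_AR}(R,R)\cong\Omega^i_{R/A}$ for all $i$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case this is clear from Theorem \ref{t-1} (ii). In the second,
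$R$ is the image of an idempotent endomorphism $\rho$ of $B[x_1,x_2,\dots]$.
Let $P_l=B[x_1,\dots,x_l]$ and choose $l_1<l_2<\cdots$ with
$\rho(P_{l_k})\subset P_{l_{k+1}}$. Then $R$ is the colimit of the $P_{l_k}$
with transition maps $\rho$. Properties (i) and (ii) hold for smooth algebras
and pass to filtered colimits.
\end{proof}

\begin{cor}\label{c-DX}
Let $X$ be a nonsingular variety over a field of characteristic zero. Let $R$
be a quasi-coherent $\D_X$-algebra which, locally on $X$, is finitely generated
and formally smooth as a $\D_X$-algebra. Then, locally on $X$, $R$ is finitely
presented as a $\D_X$-algebra and
\[
\Spec R\cong Z_0\sqcup(Z_1\times\mathbb A^\infty),
\]
with $Z_0$ \'etale and $Z_1$ smooth over $X$. In particular $R$ is flat over
$\mathcal O_X$, reduced and normal, and
$\mathbb L_{R/\mathcal O_X}\simeq\Omega_{R/\mathcal O_X}$.
\end{cor}
\begin{proof}
The assumptions are preserved by restriction to smaller affine open sets. So we
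may assume that $X$ is affine and has \'etale coordinates, and apply Theorem
\ref{t-1} to $A=\mathcal O_X(X)$.
\end{proof}

\subsection{Koszul--Tate resolutions}
Tate's construction \cite{Tate} of a resolution by killing cycles needs only
finitely many generators in each degree when the ring is Noetherian. For
differential algebras this argument is not available, but the conclusion holds
in the smooth case. Thus the differential identities among the equations, the
identities among these identities, and so on, are finitely generated modulo
trivial ones.

\begin{prop}\label{p-Tate}
Let $R$ be as in Theorem \ref{t-1} or Theorem \ref{t-2} and assume that $A$
contains $\mathbb Q$. Then there is a quasi-isomorphism $(K,\delta)\to R$,
where $K$ is a free graded commutative differential $A$-algebra with finitely
many differential generators in each homological degree $\geq0$, and $\delta$
is an $A$-linear differential commuting with the $\partial_i$.
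\end{prop}
\begin{proof}
Write $R=S/[g_1,\dots,g_s]$. Adjoin to $S$ differential generators $\eta_j$ of
degree $1$ with $\delta\eta_j=g_j$. Suppose inductively that we have an algebra
$K$ with finitely many differential generators, all of degree $\leq p$, where
$p\geq1$, such that $H_0(K)=R$ and $H_i(K)=0$ for $0<i<p$. It is enough to show
that the $R[\partial]$-module $H_p(K)$ is finitely generated, since it can then
be killed by finitely many generators of degree $p+1$.

The cone of $K\to R$ has no homology in degrees $\leq p$. By the connectivity
theorem for the cotangent complex \cite[\S7.4.3]{Lurie}, the same holds for
$\mathbb L_{R/K}$, and the universal derivation induces an isomorphism
$H_p(K)\cong H_{p+1}(\mathbb L_{R/K})$. By Corollary \ref{c-flat},
$\mathbb L_{R/K}$ is the cone of $R\otimes_K\Omega_{K/A}\to\Omega_{R/A}$. So we
have an exact sequence of $R[\partial]$-modules
\[
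0\to H_p(K)\to P_p\to\dots\to P_0\to\Omega_{R/A}\to0,
\]
where $P_i$ is free on the differentials of the generators of degree $i$ and
the first map sends a cycle $z$ to $1\otimes dz$. By Lemma \ref{l-smooth} (ii)
the sequence splits. Hence $H_p(K)$ is a direct summand of $P_p$.
\end{proof}

\section{The involutive form}\label{s-5}
In this section we prove Theorem \ref{t-3}. Let $\omega_1,\dots,\omega_r$ be a
basis of $\Omega=\Omega_{R/A}$ over $R[\partial]$. Then the forms
$\omega_{j,\alpha}=\partial^\alpha\omega_j$ are a basis over $R$. Set
\[
G_k=\bigoplus_{j,\ |\alpha|<k}R\,\omega_{j,\alpha},\qquad
R_k=\{a\in R\,|\,da\in G_k\}.
\]
The $R_k$ are $A$-subalgebras with union $R$. Since
$\partial_iG_k\subset G_{k+1}$, we have $\partial_iR_k\subset R_{k+1}$.

\subsection{Coordinates}
Let $R_{(p)}$ be the $A$-subalgebra generated by the $y_i^{(\mu)}$ with
$|\mu|\leq p$. Choose $c\geq1$ so that
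\[
\omega_j=\sum_{i,\ |\gamma|\leq c}a_{ji\gamma}\,dy_i^{(\gamma)},\qquad
dy_i=\sum_{j,\ |\gamma|\leq c}b_{ij\gamma}\,\omega_{j,\gamma},
\]
with $a_{ji\gamma},b_{ij\gamma}\in R_{(c)}$. By the Leibniz rule
\begin{align}
\omega_{j,\alpha}&=\sum_{i,\beta,\gamma}\binom\alpha\beta
\partial^\beta(a_{ji\gamma})\,dy_i^{(\alpha-\beta+\gamma)},\label{e-om}\\
dy_i^{(\mu)}&=\sum_{j,\beta,\gamma}\binom\mu\beta
\partial^\beta(b_{ij\gamma})\,\omega_{j,\mu-\beta+\gamma}.\label{e-dy}
\end{align}
In particular $dR_{(p)}\subset G_{p+c+1}$. Define
\[
x_{j,\alpha}=\sum_{i,\gamma}\ \sum_{|\beta|\leq2c}\binom\alpha\beta
\partial^\beta(a_{ji\gamma})\,y_i^{(\alpha-\beta+\gamma)}.
\]
The coefficients $\partial^\beta(a_{ji\gamma})$ in this sum lie in $R_{(3c)}$.
Therefore
\begin{equation}\label{e-dx}
\omega_{j,\alpha}\equiv dx_{j,\alpha}
+\sum_{i,\gamma}\ \sum_{|\beta|>2c}\binom\alpha\beta
\partial^\beta(a_{ji\gamma})\,dy_i^{(\alpha-\beta+\gamma)}\mod G_{4c+1}.
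\end{equation}
In the last sum $|\alpha-\beta+\gamma|\leq|\alpha|-c-1$, so the sum lies in
$G_{|\alpha|}$. We get
\begin{equation}\label{e-lead}
dx_{j,\alpha}\equiv\omega_{j,\alpha}\mod G_{|\alpha|},\qquad|\alpha|>4c.
\end{equation}

Set $k_0=6c+1$ and fix $k\geq k_0$.

\begin{lemma}\label{l-exact}
The $R$-module $G_k$ is generated by $dR_k$, and the $dx_{j,\alpha}$ with
$|\alpha|\geq k$ are a basis of a complement of $G_k$ in $\Omega$.
\end{lemma}
\begin{proof}
If $|\alpha|<k-2c$, then by \eqref{e-om} the form $\omega_{j,\alpha}$ lies in
$R\,dR_{(k-c-1)}$, and $R_{(k-c-1)}\subset R_k$. If $k-2c\leq|\alpha|<k$, then
\eqref{e-lead} applies. It shows that $x_{j,\alpha}\in R_k$ and, by induction on
$|\alpha|$, that $\omega_{j,\alpha}\in R\,dR_k$. The second statement is
immediate from \eqref{e-lead}.
\end{proof}

\subsection{The dual vector fields}
For $|\alpha|\geq k$ let $\xi_{j,\alpha}$ be the linear form on $\Omega$ which
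vanishes on $G_k$ and is dual to $dx_{j,\alpha}$ in the basis of Lemma
\ref{l-exact}. We also regard it as an $A$-linear derivation of $R$. The common
kernel of these derivations is $R_k$.

\begin{lemma}\label{l-lnd}
The derivations $\xi_{j,\alpha}$ commute and are locally nilpotent. Every
element of $R$ is killed by all but finitely many of them.
\end{lemma}
\begin{proof}
The last statement holds because every form is a finite combination of basis
vectors. The commutator of two of the derivations kills $R_k$ and the
$x_{j,\alpha}$ with $|\alpha|\geq k$. So it is zero by Lemma \ref{l-exact}.

Let $\xi$ be one of the derivations. We have $\xi(\omega_{j,\alpha})=0$ for
$|\alpha|<k$ and $\xi(y_i^{(\mu)})=0$ for $|\mu|<k-c$. We claim that for all
$\alpha$ and $\mu$
\begin{equation}\label{e-tri}
\xi(\omega_{j,\alpha})\in R_{(|\alpha|-k+3c)},\qquad
\xi(y_i^{(\mu)})\in R_{(|\mu|-k+4c)}.
\end{equation}
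Suppose that the first relation is known for $|\alpha|<p$, as is the case for
$p=k$.

Let $|\mu|<p-c$ and apply $\xi$ to \eqref{e-dy}. In a nonzero term we have
$|\mu-\beta+\gamma|\geq k$, so $|\beta|\leq|\mu|-k+c$. Such a term is the
product of an element of $R_{(|\mu|-k+2c)}$ and, by assumption, an element of
$R_{(|\mu|-k+4c)}$. This proves the second relation for $|\mu|<p-c$.

Now let $|\alpha|=p$ and apply $\xi$ to \eqref{e-dx}. The form $\xi$ kills
$G_{4c+1}$, and $\xi(x_{j,\alpha})$ is $0$ or $1$. In a nonzero term of the sum
we have $k-c\leq|\alpha-\beta+\gamma|\leq p-c-1$, so $|\beta|\leq p-k+2c$. Both
factors of such a term then lie in $R_{(p-k+3c)}$. This proves the first
relation for $|\alpha|=p$, and \eqref{e-tri} follows by induction.

Since $k>4c$, we obtain $\xi(y_i^{(\mu)})\in R_{(|\mu|-1)}$. The elements killed
by some power of $\xi$ form an $A$-subalgebra. By induction on $p$ it contains
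every $R_{(p)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t-3}}
Recall the slice theorem \cite[\S1.3]{Essen}: if $\xi$ is a locally nilpotent
derivation of a $\mathbb Q$-algebra and $\xi(x)=1$, then the algebra is the
polynomial ring in $x$ over $\ker\xi$.

Let $l\geq k$. By \eqref{e-lead}, $R_l$ is the common kernel of the
$\xi_{j,\alpha}$ with $|\alpha|\geq l$. It contains the $x_{j,\alpha}$ with
$k\leq|\alpha|<l$ and, by Lemma \ref{l-lnd}, it is preserved by the
corresponding derivations. Applying the slice theorem to these commuting
derivations one at a time, we find that $R_l$ is the polynomial ring
\[
R_l=R_k[x_{j,\alpha}:k\leq|\alpha|<l].
\]
For $l=k+1$ this is (i). If $|\alpha|=k$, then by \eqref{e-lead} both
$d(\partial_ix_{j,\alpha})$ and $dx_{j,\alpha+e_i}$ are congruent to
$\omega_{j,\alpha+e_i}$ modulo $G_{k+1}$. This proves (ii).

It remains to show that $R_k$ is smooth. Letting $l$ grow we see that $R$ is a
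polynomial ring over $R_k$, so the inclusion $R_k\subset R$ has a left inverse.
By Theorem \ref{t-1} we may write $R=B_0\times B_1[x'_1,x'_2,\dots]$. The
finitely generated module $G_k$ is killed by $\partial/\partial x'_l$ for all
$l$ larger than some $l_0$. As $A$ contains $\mathbb Q$, it follows that $R_k$
is contained in $B_0\times B_1[x'_1,\dots,x'_{l_0}]$. So $R_k$ is a retract of
this smooth algebra. \qed

\begin{remark}\label{r-free}
For any $\D$-smooth $R$, Lemma \ref{l-smooth} gives an $R[\partial]$-module $P$
with $\Omega_{R/A}\oplus P\cong R[\partial]^m$. Since $P$ is finitely generated
and projective, $R'=\Sym_R(P)$ is $\D$-smooth over $R$ and hence over $A$. The
exact sequence
\[
0\to R'\otimes_R\Omega_{R/A}\to\Omega_{R'/A}\to R'\otimes_RP\to0
\]
of $R'[\partial]$-modules splits, so $\Omega_{R'/A}$ is free. Thus over a
Noetherian differential $\mathbb Q$-algebra Theorem \ref{t-3} always applies to
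$R'$.
\end{remark}

\section{Examples}\label{s-6}
In this section $\kappa$ is a field of characteristic zero. We begin with the
standard source of smooth algebras.

\begin{example}\label{exa-1}
Let $g\in S^s$, $\Delta\in S$ and $R=(S/[g])[\Delta^{-1}]$. Suppose that
$\ell_g$ has a right inverse $L$ with entries in $R[\partial]$. Then $R$ is
differentially finitely presented and formally $\D$-smooth. Indeed, given
$R\to C/\mathfrak n$, lift the image of $y$ to $\tilde y\in C^m$. The ideal
$\mathfrak n$ is an $R[\partial]$-module and $g(\tilde y)$ has entries in
$\mathfrak n$. Then $\tilde y-Lg(\tilde y)$ is a zero of $g$ at which $\Delta$
is invertible.

For instance, let $A\supset\mathbb Q$ and consider the equations
$\partial_iy\cdot\partial_jy=a_{ij}$ of isometric immersions, where
$a_{ij}=a_{ji}\in A$ and $m\geq n(n+3)/2$. Let $\Delta$ be a maximal minor of
the matrix with rows $\partial_iy$ and $\partial_i\partial_jy$, $i\leq j$. As
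observed by Nash \cite{Nash}, the linearized equations with right-hand side
$h_{ij}$ follow from the linear algebraic equations
\[
\partial_iy\cdot v=0,\qquad-2\,\partial_i\partial_jy\cdot v=h_{ij},
\]
which can be solved over $R$. So our theorems apply to these schemes of formal
free isometric immersions.
\end{example}

\begin{example}\label{exa-2}
Let $\phi\in A\{y\}^s$ be a polynomial differential operator. It defines a
homomorphism
\[
A'=A\{w_1,\dots,w_s\}\longrightarrow A\{y\}=A'\{y\}/[\phi-w].
\]
Suppose that $\ell_\phi$ has a right inverse with entries in
$A\{y\}[\partial]$. Then this homomorphism is flat, by Example \ref{exa-1} and
Corollary \ref{c-flat} applied over $A'$. If the inverse is two-sided, then
$\Omega_{A\{y\}/A'}=0$ and the homomorphism is \'etale by Theorem \ref{t-2}. In
particular all derivatives of $y$ are polynomials in finitely many of them and
in the derivatives of $\phi$.
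\end{example}

The next example shows why the filtration by order cannot be used to prove
Theorem \ref{t-1}.

\begin{example}\label{exa-3}
Let $n=1$ and $R=\kappa\{u,v,w\}/[u-v'w']$. This algebra is isomorphic to
$\kappa\{v,w\}$ and thus is $\D$-smooth. Let $R_{(p)}$, $p\geq1$, be generated
by the derivatives of $u,v,w$ of order $\leq p$. It is the polynomial ring in
$v^{(i)},w^{(i)}$, $i\leq p$, and
\[
u^{(p)}=v'w^{(p+1)}+w'v^{(p+1)}+\text{terms of order $\leq p$}.
\]
The generic fiber of $\Spec R_{(p+1)}\to\Spec R_{(p)}$ has dimension $2$, and
the fiber over the origin has dimension $3$. So none of these projections is
flat.
\end{example}

The last two examples concern the hypotheses.

\begin{example}\label{exa-4}
Let $A=\kappa[t]$ with $\partial=d/dt$ and $R=A\{y\}/[ty'+y]$. Then
\[
R=\kappa[t]\oplus y\,\kappa[t,t^{-1}][y]=\bigcup_pA[y/t^p].
\]
This algebra is differentially finitely presented and satisfies all conclusions
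of Corollary \ref{c-flat}. But $R[z_1,z_2,\dots]$ is not a polynomial ring over
an $A$-algebra $B$ of finite type. Such a $B$ would be a Noetherian domain in
which $t$ is not a unit, so that $\bigcap_pt^pB[x_1,x_2,\dots]=0$, whereas $y$
is divisible by all powers of $t$. Thus the structure theorems are strictly
stronger than Corollary \ref{c-flat}, and they fail without formal smoothness.
\end{example}

\begin{example}\label{exa-5}
Let $A=\kappa[s,s^{1/2},s^{1/4},\dots]$ with zero derivations, and let
$\mathfrak b$ be the ideal generated by the positive powers of $s$. Since
$\mathfrak b=\mathfrak b^2$, the algebra $R=A/\mathfrak b$ is $\D$-smooth over
$A$. It is not flat and therefore, by Corollary \ref{c-flat}, not
differentially finitely presented. So the Noetherian assumption cannot be
omitted from Theorem \ref{t-1}, nor finite presentation from Theorem \ref{t-2}.
\end{example}

\end{document}
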